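\documentclass[10pt,conference]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}
\newtheorem{define}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Secrecy Capacity with Noisy Feedback:\\ A Proof by Rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, El Gamal and Poor showed that noisy feedback raises the secrecy
capacity of the modulo-additive wiretap channel to the capacity of
its main channel. In this note, a self-contained proof of their
theorem is given for arbitrary finite alphabets and correlated
noises. The converse, which they obtain from Shannon's feedback
theorem, is proved by turning a code with feedback directly into a
code without it. The reason this is possible is that a feedback code
of fixed composition only chooses the order in which the outputs of
one fixed input word are read. The argument needs the union bound
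and Chebyshev's inequality. It uses no mutual information, no Fano
inequality, no typical sets and no coding theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of secrecy over noisy channels began with
Wyner~\cite{Wyner}, who found that a source needs no key to hide a
message from a wiretapper whose observation is suitably degraded.
Csisz\'ar and K\"orner~\cite{CK} determined the secrecy capacity of
every discrete memoryless channel (DMC). It vanishes when the
wiretapper has the less noisy channel. Maurer~\cite{Maurer} and
Ahlswede and Csisz\'ar~\cite{AC} showed that public discussion can
sometimes overcome this disadvantage.

Lai, El Gamal and Poor~\cite{LEP,LEPfull} let the destination
transmit over the same noisy channel as the source. For a
modulo-additive channel and a full-duplex destination, they proved
that the secrecy capacity $C_s^f$ equals the capacity $C$ of the main
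channel. Secrecy comes from a one-line observation: the destination
sends uniform symbols, which act as a one-time pad. The substantial
part of the proof is quoted. It is Shannon's theorem that feedback
does not increase the capacity of a DMC~\cite{Shannon56}. The proofs
of that theorem known to us compare both capacities with a maximal
mutual information, and so need a converse theorem and a direct
coding theorem.

The identity $C_s^f=C$ compares two classes of codes, and this note
proves it by passing from each class to the other, without evaluating
either side. One direction is the one-time pad of~\cite{LEP},
unchanged. For the other, we first repeat a feedback code until its
letter counts can be fixed in advance. The encoder then does nothing
but reorder the outputs of a fixed word, and random permutations of
that word form an ordinary code of nearly the same size. The
simplification lies in the complete proof, with nothing quoted. A
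reader who takes Shannon's theorem as given will of course find the
deduction in~\cite{LEP} shorter.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:full}
reviews the known arguments, proves the theorem, and illustrates the
proof on the binary symmetric channel (BSC). Section~\ref{sec:con}
concludes the note.

\section{The Modulo-Additive Channel and Its Codes}\label{sec:model}

The model is that of~\cite{LEP}. Each alphabet $\mathcal A$ has the
form $\{0,\dots,|\mathcal A|-1\}$, and the sizes may differ. At time
$i$ the source sends $X(i)\in\mathcal X$, and the destination sends
$X_1(i)$ from an alphabet of its choice. The source, destination and
wiretapper observe, respectively,
\begin{align*}
Y_0(i)&=X(i)+X_1(i)+N_0(i) \pmod{|\mathcal Y_0|},\\
Y(i)&=X(i)+X_1(i)+N_1(i) \pmod{|\mathcal Y|},\\
Z(i)&=X(i)+X_1(i)+N_2(i) \pmod{|\mathcal Z|}.
\end{align*}
The channel is memoryless: the triples $(N_0(i),N_1(i),N_2(i))$ are
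independent and identically distributed, with arbitrary dependence
inside a triple. The noise, the message and the terminals' local
randomness are independent. The \emph{main channel} maps $X(i)$ to
\[
U(i)=X(i)+N_1(i)\pmod{|\mathcal Y|},
\]
and we write $p(u|x)$ for its transition probabilities. Note that
$U(i)=Y(i)-X_1(i)$.

An $(M,n)$ code carries a uniform message $W\in\{1,\dots,M\}$ in $n$
channel uses, and $P_e$ denotes its average error probability. Three
kinds of code will appear.
\begin{enumerate}
\item In a \emph{noisy-feedback code}, $X(i)$ is a stochastic
function of $(W,Y_0^{i-1})$, and $X_1(i)$ is a stochastic function of
$Y^{i-1}$. The decoder sees $\mathbf Y$ and, as in the scheme
of~\cite{LEP}, the destination's own symbols $\mathbf X_1$.
\item An \emph{adaptive code} is a deterministic code for the main
channel with noiseless feedback. It sends $X(i)=g(W,U^{i-1})$ and
decodes to $d(\mathbf U)$.
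\item A \emph{plain code} is a deterministic code for the main
channel without feedback.
\end{enumerate}

\begin{define}
The capacity $C$ of the main channel is the supremum of the rates $R$
such that, for every $\epsilon>0$ and all large $n$, some plain
$(M,n)$ code has $M\ge 2^{nR}$ and $P_e\le\epsilon$.
\end{define}

\begin{define}
The secrecy capacity $C_s^f$ is defined in the same way with
noisy-feedback codes, which must also satisfy
\begin{equation}\label{eq:sec}
\tfrac1n H(W|\mathbf Z)\ge R-\epsilon .
\end{equation}
\end{define}

\section{The Channel with a Full-Duplex Destination}\label{sec:full}

\subsection{Known Results}

The following theorem underlies the proof in~\cite{LEP,LEPfull}. It
is stated for comparison and is not used below.

\begin{thm}[\cite{Shannon48,Shannon56}]\label{thm:shannon}
The capacity of a DMC with input $X$ and output $U$ is
$\max_{P_X}I(X;U)$, both with and without noiseless feedback.
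\end{thm}

The rate of a feedback code has been bounded by this maximum in at
least three ways.
\begin{enumerate}
\item The textbook proof~\cite{CT} combines Fano's inequality with
the chain rule for entropy.
\item The strong converse in~\cite{Wolfowitz} controls a sum of
log-likelihood ratios against the optimal output distribution.
\item Winter~\cite{Winter} runs copies of the code in parallel and
simulates the channel over a noiseless link. His proof is the closest
in spirit to ours, since it also transforms one code into another. It
rests on a channel simulation theorem proved by the method of types.
\end{enumerate}
In each case the direct coding theorem is still needed to get from
$\max I(X;U)$ to $C$.

The devices used below have precedents. Feedback codes are modified
to control their composition by Fong and Tan~\cite{FT} and by Wagner,
Shende and Altu\u{g}~\cite{WSA}. Reading outputs from piles drawn in
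advance is the stack model of bandit theory~\cite{LS}. A closely
related count of output sequences underlies Palaiyanur's
sphere-packing bound for feedback codes of fixed
composition~\cite{Pal}. Random coding is due to
Shannon~\cite{Shannon48}, and Ahlswede and Dueck~\cite{AD} built
codes from permutations. What we add is their combination into a
direct conversion of feedback codes into plain codes, of which we
know no earlier statement.

\subsection{The Theorem and Its Proof}

Say that an adaptive code of length $m$ has \emph{fixed composition}
if there is a word $\mathbf s\in\mathcal X^m$ such that, for every
message and every output sequence, the word sent is a rearrangement
of $\mathbf s$.

\begin{lem}\label{lem:cards}
If an adaptive $(M,m)$ code of fixed composition has error
probability $\eta$, then for every $L\ge1$ some plain $(L,m)$ code
has error probability at most $\eta+(L-1)/M$.
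\end{lem}

\begin{IEEEproof}
View $\mathbf v\in\mathcal Y^m$ as a row of face-down cards, where
card $j$ has $s(j)$ on its back and $v(j)$ on its face. Run the
encoder on message $w$. Whenever it sends $x$, turn over the leftmost
unused card with back $x$, and return its face as the channel output.
Since the composition is fixed, every card is used exactly once. Let
$\phi_w(\mathbf v)$ list the faces in the order seen. This map has
two properties.

\emph{(i) It permutes the set of rearrangements of any given word.}
Indeed, $\mathbf u=\phi_w(\mathbf v)$ is a rearrangement of
$\mathbf v$. The map is injective, because rerunning the encoder on
$w$ and $\mathbf u$ shows where each card came from.

\emph{(ii) If $\mathbf V$ is the channel output for the input
$\mathbf s$, then $\phi_w(\mathbf V)$ is distributed as the output of
the adaptive code given $W=w$.} Indeed, $\phi_w$ is a bijection, and
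for $\mathbf u=\phi_w(\mathbf v)$ we have
\[
\prod_{j=1}^m p\big(v(j)\,|\,s(j)\big)
=\prod_{i=1}^m p\big(u(i)\,|\,g(w,u^{i-1})\big),
\]
since each side has one factor for each card.

Now choose independently a uniform index $J\in\{1,\dots,M\}$ and
uniform permutations $\pi_1,\dots,\pi_L$ of the $m$ coordinates. The
codeword for message $\ell$ is $\pi_\ell\mathbf s$. On receiving
$\mathbf U$, the decoder \emph{accepts} $\ell$ if
\[
d\big(\phi_J(\pi_\ell^{-1}\mathbf U)\big)=J .
\]
It outputs the least accepted message, or $1$ if there is none.

Suppose $\ell$ is sent. Then $\pi_\ell^{-1}\mathbf U$ is distributed
as $\mathbf V$ and is independent of $J$. By (ii), $\ell$ is rejected
with probability $\eta$.

Let $\ell'\ne\ell$. Given $(J,\mathbf U)$, the word
$\pi_{\ell'}^{-1}\mathbf U$ is a uniform rearrangement of
$\mathbf U$, and by (i) so is its image under $\phi_J$. As
$\mathbf U$ is independent of $J$, this image is independent of $J$.
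Hence $\ell'$ is accepted with probability exactly $1/M$.

By the union bound, the error probability averaged over
$J,\pi_1,\dots,\pi_L$ is at most $\eta+(L-1)/M$. Some choice does at
least as well as the average.
\end{IEEEproof}

\begin{thm}[\cite{LEP}]\label{thm:main}
Every discrete memoryless modulo-additive wiretap channel with noisy
feedback satisfies $C_s^f=C$.
\end{thm}

\begin{IEEEproof}
\emph{Converse.} Let $R>0$ be achievable by noisy-feedback codes.
Condition~\eqref{eq:sec} will not be used.

\emph{1) Passing to an adaptive code.} Take any noisy-feedback code.
Generate $N_0(i)$ from $N_1(i)$ and fresh independent randomness,
according to its conditional law. Freeze this randomness and that of
both terminals at values for which the error probability does not
increase. The frozen variables are independent of $(W,\mathbf N_1)$,
so the main channel is unchanged.

Now induct on time. From $U(i)$ we get $Y(i)=U(i)+X_1(i)$, and hence
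$X_1(i+1)$. Knowing also $W$, we get $N_1(i)=U(i)-X(i)$, and hence
$N_0(i)$, $Y_0(i)$ and $X(i+1)$. Thus each $X(i)$ is a function of
$(W,U^{i-1})$, and the decision is a function of $\mathbf U$. We have
an adaptive code of the same size and length.

\emph{2) Fixing the composition.} Put $a=|\mathcal X|$, fix
$\delta\in(0,1)$, and let $k=\lceil a/\delta^3\rceil$. For all large
$n$, Step~1 gives an adaptive $(M,n)$ code with $M\ge2^{nR}$ and
$P_e\le\delta/k$. Use it $k$ times on independent messages. The
repeated code has $M^k$ messages and error probability at most
$\delta$.

Let $K_x$ be the number of times it sends the letter $x$, and give
that letter the quota
\[
q_x=\lfloor \mathbb E K_x+\delta kn\rfloor .
\]
Since $K_x$ is an integer and a sum of $k$ independent variables in
$[0,n]$, Chebyshev's inequality yields
\[
\Pr\{K_x>q_x\}\le\frac{kn^2}{(\delta kn)^2}\le\frac{\delta}{a}.
\]
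Since $\sum_xK_x=kn$ and $\delta kn\ge1$, the total $m=\sum_xq_x$
satisfies $kn\le m\le kn(1+a\delta)$.

Follow the repeated code until it ends or asks for a letter whose
quota is spent. Then send what remains of the quotas in increasing
order. Decode from the first $kn$ outputs as before. This is an
adaptive $(M^k,m)$ code of fixed composition. It makes the same
decision as the repeated code unless $K_x>q_x$ for some $x$, so its
error probability is at most $2\delta$.

\emph{3) Removing the feedback.} Lemma~\ref{lem:cards} gives a plain
code of length $m$ with $L=\lceil\delta M^k\rceil$ messages and error
probability at most $3\delta$. For any large length $t$, take
$n=\lfloor t/(k(1+a\delta))\rfloor$ and pad this code to length $t$.
Its rate is at least
\[
\frac{knR+\log_2\delta}{t}\longrightarrow\frac{R}{1+a\delta}
\qquad(t\to\infty).
\]
As $\delta$ is arbitrarily small, plain codes achieve every rate
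below $R$. Therefore $C_s^f\le C$.

\emph{Achievability} (the scheme of~\cite{LEP}). The source uses any
plain $(M,n)$ code. The destination sends an independent uniform
$\mathbf X_1\in\mathcal Z^n$ and decodes from
$\mathbf Y-\mathbf X_1=\mathbf U$, so $P_e$ is unchanged. Given
$(W,\mathbf N_2)$, the word $\mathbf Z$ is a translate of
$\mathbf X_1$ and is therefore uniform. Hence $\mathbf Z$ is
independent of $W$, and $H(W|\mathbf Z)=\log_2M$. This
gives~\eqref{eq:sec} whenever $M\ge2^{nR}$, so $C_s^f\ge C$.
\end{IEEEproof}

The converse assumes no secrecy, while the scheme makes $\mathbf Z$
exactly independent of $W$. As in~\cite{LEP}, the result therefore
holds for perfect secrecy in Shannon's sense~\cite{Shannon49} as well
as in Wyner's. The formula $C=\max I(X;U)$ is needed only if one
wishes to evaluate $C$, and it is not reproved here.

\subsection{An Illustration on the Binary Symmetric Channel}

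Let the main channel be a BSC with crossover probability $\alpha$.
Two cases show the argument at work.

\begin{enumerate}
\item \emph{The cards.} Let $\mathbf s=001$. Suppose that on message
$w$ the encoder sends $0$, followed by $01$ if $u(1)=0$ and by $10$
if $u(1)=1$. Then $\phi_w$ exchanges the last two coordinates exactly
when the first is $1$. For instance, $\phi_w(101)=110$. The plain
transition $001\to101$ and the adaptive transition $010\to110$ both
have probability $\alpha(1-\alpha)^2$, as (ii) asserts.

\item \emph{Equal alphabets.} For the BSC, and whenever
$\mathcal X=\mathcal Y$, translations can replace permutations and
Step~2 is unnecessary. Take any adaptive $(M,n)$ code with error
probability $\eta$. Let $\phi_w(\mathbf v)$ be its output for message
$w$ and noise $\mathbf v$. This is a bijection of $\mathcal Y^n$,
since the noise can be recovered symbol by symbol. Draw independent
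uniform codewords $\mathbf c_1,\dots,\mathbf c_L$ and a uniform index
$J$, and accept $\ell$ if $d(\phi_J(\mathbf U-\mathbf c_\ell))=J$.
For the message sent, $\mathbf U-\mathbf c_\ell$ is the noise. For
any other message, it is uniform and independent of $J$. The error
probability is again at most $\eta+(L-1)/M$. This is a code-level
form of Alajaji's result on feedback for additive
noise~\cite{Alajaji}.
\end{enumerate}

\section{Conclusion}\label{sec:con}

The theorem of Lai, El Gamal and Poor follows from two
transformations of codes. A uniform signal from the destination makes
a plain code perfectly secret, and repetition followed by
rearrangement makes a feedback code plain. Lemma~\ref{lem:cards} and
Steps~2 and~3 do not use additivity, so they also show that feedback
does not increase the capacity of any DMC. The half-duplex problem
of~\cite{LEP}, where the secrecy constraint affects the known
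achievable rates, is not addressed by this argument.

\end{document}
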